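\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{mathtools,amssymb}
\usepackage[margin=27mm]{geometry}
\usepackage{microtype,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\dist}{dist}

\title[Group families over Oka manifolds are Oka]{Families of connected Lie groups\\ over Oka manifolds are Oka: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a short proof, from classical complex analysis, of the theorem of
An, Du, Guo, Wang, and Xie that strong dominability and the Oka property
pass in both directions between the base and the total space of a
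holomorphic family of connected complex Lie groups. The original proof
quotes the recent theorem that strongly dominable manifolds are Oka,
which carries nearly all of the difficulty. We prove that theorem as
well. One polynomial map of the source reduces the enlargement of a
polydisc to a single gluing, and the same gluing lemma leads from
polydiscs to convex sets.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec:introduction}

The fibres of a holomorphic family of Lie groups can change their
topology. For example, the surface \(\{(t,x)\in\C^2:1+tx\ne0\}\), with the
law \(x*y=x+y+txy\), is a family over the \(t\)-line in which \(\C^*\)
degenerates to \(\C\). The classical theorems that lift the Oka property
along fibre bundles or Serre fibrations therefore do not cover such
families. It is easy to find dominating entire maps into the total space.
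The hard part is to obtain approximation from them, and this is the part
that we simplify.

We call a compact set \(K\subset\C^n\) \emph{Runge for} a complex manifold
\(Y\) if each map to \(Y\) that is holomorphic near \(K\) is a uniform limit
on \(K\) of entire maps \(\C^n\to Y\). The manifold is \emph{Oka} if all
compact convex sets, in all dimensions, are Runge for it; see
\cite{F06,F17}. A holomorphic map \(H:\C^{\dim Y}\to Y\) \emph{dominates
\(Y\) at} \(H(0)\) if \(dH_0\) is invertible, and \(Y\) is \emph{strongly
dominable} if it is dominated at each of its points.

\subsection*{Group families}
By a holomorphic family of complex Lie groups we mean a holomorphic
submersion \(p:G\to B\) with a group structure on each fibre, such that the
multiplication \(G\times_BG\to G\), the inversion, and the identity section
\(e:B\to G\) are holomorphic. Our aim is the following result of An, Du,
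Guo, Wang, and Xie \cite[Theorem 1.1]{Ubiq}.

\begin{theorem}\label{thm:groups}
For a holomorphic family \(p:G\to B\) of connected complex Lie groups,
\begin{enumerate}[label=\textup{(\roman*)}]
\item \(G\) is strongly dominable exactly when \(B\) is strongly dominable;
\item \(G\) is Oka exactly when \(B\) is Oka.
\end{enumerate}
\end{theorem}

Assertion (i) is elementary. In Section~\ref{sec:groups} we give
essentially the argument of \cite{Ubiq}, with flows in place of products
of exponentials. Assertion (ii) follows from (i) and the next theorem,
which \cite{Ubiq} quotes from a separate paper of the same authors
\cite[Theorem 1.4]{DW}.

\subsection*{Dominability and approximation}

\begin{theorem}\label{thm:dominable}
For complex manifolds, strong dominability and the Oka property are
equivalent.
\end{theorem}

The proof in \cite{DW} develops the method by which OpenAI showed that K3
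surfaces are Oka \cite{OAI}, and it covers a more general local
hypothesis that is not needed here. It first establishes a local planar
extension property with passive parameters. It then constructs polynomial
source coordinates with thin boundary fibres, using an estimate for
normalized inverse iterates that is uniform in the number of iterates. A
planar enlargement by corridors and sectors, followed by a further gluing
across an annulus, gives approximation on polydiscs. Finally, the faces of
a polytope are removed one at a time. Earlier, Alarc\'on and Forstneri\v c
had derived approximation from dominability for one-dimensional sources
\cite{AF}.

Our contribution is Lemma~\ref{lem:polynomial}, which replaces all the
stages leading to polydiscs by one application of a standard gluing
lemma. It starts from the polynomials
\[
q_1=z_1,\qquad q_{j+1}=q_j^N+z_{j+1}\quad(1\le j<n),\qquad h=q_n^N.
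\]
Let \(\Gamma\) be the closed unit disc with the ray \([1,\infty)\) attached,
and keep \(z_2,\ldots,z_n\) in a disc of radius less than one. For large
\(N\), the arguments of all the \(q_j\) are nearly constant on each component
of \(\{h\notin\Gamma\}\), and their moduli there are nearly functions of
\(|h|\). Mergelyan's theorem on \(\Gamma\) lets us divide the moduli out.
The result is a polynomial map \(\Phi\), close to the identity on the given
polydisc, that sends the frontier of each component, within a larger
polydisc, to a set of small diameter. Along that frontier \(f\circ\Phi\)
lifts through a single dominating map, whatever the given map \(f\) is,
provided the diameter is small enough. All components can then be filled
in at once. No planar extension theorem, long iteration, or annular gluing
is needed.

Several ideas are borrowed. The plan of treating polydiscs first by a
polynomial change of the source and then removing real faces is from
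\cite{OAI}, as is the use of Mergelyan's theorem along spokes. Collapsing
the spokes in the source, filling sectors simultaneously, and crossing a
face by means of one entire spray are ideas of \cite{DW}. The gluing of
sprays is due to Gromov \cite{Gromov} and Forstneri\v c \cite{F06,F17}; we
use the contraction argument of \cite[Lemma 2.8]{OAI}. No result of
\cite{DW,Ubiq,OAI} is assumed.

Section~\ref{sec:gluing} states the classical facts that we use and proves
the gluing lemma. Section~\ref{sec:polydiscs} treats polydiscs, and
Section~\ref{sec:convex} completes the proof of
Theorem~\ref{thm:dominable}. These three sections are independent of
Section~\ref{sec:groups}.

We write \(|\cdot|\) for the maximum norm, and \(\Delta_r\) and \(D_r\) for
the open and closed discs of radius \(r\) about \(0\in\C\). The target \(Y\)
has dimension \(d\) and carries a complete Riemannian metric.

\section{Families of complex Lie groups}\label{sec:groups}

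Over a Euclidean base, the left-invariant vector fields of one fibre
extend to complete fields on the total space. Their flows give the
vertical directions and move the identity to any point of that fibre.

\begin{proof}[Proof of Theorem~\ref{thm:groups}]
Fix \(g\in G\), and put \(b=p(g)\) and \(n=\dim B\). If \(H\) dominates \(G\) at
\(g\), then \(p\circ H\) is a submersion at \(0\), so its restriction to a
suitable linear subspace dominates \(B\) at \(b\).

Conversely, let \(f:\C^n\to B\) dominate \(B\) at \(b\). The pullback
\(f^*G\to\C^n\) is a family of connected Lie groups, and \(f^*G\to G\) is
locally biholomorphic along the fibre over \(0\). To dominate \(G\) at \(g\),
we may thus assume that \(B=\C^n\) and \(b=0\). By Cartan's theorem A, the
vector bundle \(e^*(\ker dp)\) has holomorphic sections \(\xi_1,\ldots,\xi_k\)
that form a basis at \(0\). Left translation extends them to holomorphic
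vector fields on \(G\). These are tangent to the fibres and left-invariant
on each, hence complete. Their flows \(\phi_j^t\) are automorphisms of \(G\)
depending holomorphically on \(t\in\C\).

The fields span the tangent space of the fibre \(G_0\) at every point, so
the group generated by the flows has open orbits in \(G_0\). Since \(G_0\) is
connected, some automorphism \(\alpha\) in this group takes \(e(0)\) to \(g\).
Then
\[
\C^n\times\C^k\ni(z,t)\longmapsto
\alpha\circ\phi_1^{t_1}\circ\cdots\circ\phi_k^{t_k}(e(z))
\]
dominates \(G\) at \(g\), because \(e\) is transverse to \(G_0\). As \(p\) is
surjective, this proves (i). Theorem~\ref{thm:dominable}, proved below,
turns (i) into (ii).
\end{proof}

\section{Sprays and gluing}\label{sec:gluing}

The proof of Theorem~\ref{thm:dominable} rests on three classical facts.

\begin{enumerate}[label=\textup{(\Alph*)},leftmargin=*]
\item\label{fact:approx}
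A function holomorphic near a polynomially convex compact set is a uniform
limit of polynomials on that set (Oka--Weil), and such a set has a basis
of polynomially convex compact neighbourhoods \cite[Chapter 1]{Stout}. A
compact set in \(\C\) with connected complement is polynomially convex, and
every continuous function on it that is holomorphic in its interior is a
uniform limit of polynomials (Mergelyan \cite[Theorem 20.5]{Rudin}).

\item\label{fact:dbar}
On a smoothly bounded strongly convex domain \(\Omega\Subset\C^n\), there is
a linear operator \(T\), bounded for the supremum norms, such that
\(\bar\partial T\omega=\omega\) for every bounded smooth
\(\bar\partial\)-closed \((0,1)\)-form \(\omega\) (Henkin, Grauert--Lieb; see
\cite[Chapter 2]{HL}).

\item\label{fact:spray}
A map \(f\) to \(Y\) that is holomorphic near a compact convex set
\(A\subset\C^n\) has a \emph{chart spray over} \(A\). For any compact set \(A\),
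this term means a holomorphic map \(\sigma:U\times\Delta_3^d\to Y\), with
\(U\supset A\) open and \(\sigma(z,0)=f(z)\), such that
\(\hat\sigma(z,w)=(z,\sigma(z,w))\) is biholomorphic onto an open subset of
\(\C^n\times Y\).
\end{enumerate}

Fact~\ref{fact:spray} is the usual tubular neighbourhood of a graph. Over a
convex neighbourhood of \(A\), the graph of \(f\) has a Stein neighbourhood
\cite{Siu}, and \(f^*TY\) has a holomorphic frame \cite{Grauert}. One extends
the frame to vector fields tangent to \(Y\) by Cartan's theorem B, composes
their local flows, shrinks the domain, and rescales \(w\).

Let \(C\) be a compact set in the domain of \(f\), and let \(V\supset C\) be
open. We say that a holomorphic map \(F:V\times\C^d\to Y\) \emph{dominates
\(f\) along} \(C\) if there is a continuous map \(u:C\to\C^d\) such that
\[
F(z,u(z))=f(z),\qquad \partial_wF(z,u(z))\text{ is invertible}
\qquad(z\in C).
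\]

\begin{lemma}\label{lem:close}
Let \(\sigma\) be a chart spray of \(f\) over a compact set \(C\), and let
\(V\supset C\) be open. Suppose that holomorphic maps
\(\sigma_\nu:V\times\C^d\to Y\) converge to \(\sigma\) uniformly on
\(C\times D_2^d\). For large \(\nu\),
\begin{equation}\label{eq:transition}
\sigma_\nu(z,w)=\sigma\bigl(z,w+c_\nu(z,w)\bigr),
\end{equation}
where \(c_\nu\) is holomorphic near \(C\times D_1^d\), and \(c_\nu\) and
\(\partial_wc_\nu\) tend to zero uniformly on \(C\times D_1^d\). Moreover,
\(\sigma_\nu\) dominates \(f\) along \(C\) for large \(\nu\).
\end{lemma}

\begin{proof}
The set \(\hat\sigma(C\times D_2^d)\) is compact in the open image of
\(\hat\sigma\). For large \(\nu\) we can therefore define \(c_\nu\) by
\(\hat\sigma^{-1}(z,\sigma_\nu(z,w))=(z,w+c_\nu(z,w))\). It tends to zero
uniformly on \(C\times D_2^d\), and Cauchy's estimates control
\(\partial_wc_\nu\). Hence \(w\mapsto-c_\nu(z,w)\) is eventually a contraction
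of \(D_1^d\), uniformly in \(z\in C\). Its fixed point \(u(z)\) is continuous in
\(z\) and has the required properties by \eqref{eq:transition}.
\end{proof}

\begin{lemma}\label{lem:gluing}
Let \(A_0,A_1\subset\C^n\) be compact, with \(L=A_0\cup A_1\) convex and
\(C=A_0\cap A_1\) polynomially convex. Let \(f\) be a map to \(Y\) with a chart
spray over \(A_0\). Suppose that a holomorphic map \(F:V\times\C^d\to Y\), with
\(V\supset A_1\) open, dominates \(f\) along \(C\). Then \(f\) is a uniform limit
on \(A_0\) of maps holomorphic near \(L\).
\end{lemma}

\begin{proof}
Let \(\sigma:U\times\Delta_3^d\to Y\) be the chart spray.

\smallskip
\noindent\emph{Approximation of the spray.}
The map \((z,w)\mapsto(z,F(z,w))\) is injective on the compact graph of \(u\)
and locally biholomorphic at its points. It thus maps a neighbourhood of
this graph biholomorphically onto a neighbourhood of the graph of \(f|_C\).
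Hence \(\sigma(z,w)=F(z,v(z,w))\) with \(v\) holomorphic near
\(C\times\{0\}\). After rescaling \(w\) in \(\sigma\), this holds near
\(C'\times D_2^d\) for a polynomially convex compact neighbourhood
\(C'\subset U\cap V\) of \(C\). Choose polynomial maps \(v_\nu\) converging to
\(v\) on that product, and put
\[
\sigma_\nu(z,w)=F(z,v_\nu(z,w)),\qquad (z,w)\in V\times\C^d.
\]
Lemma~\ref{lem:close} gives \eqref{eq:transition} on \(C'\times D_1^d\).

\smallskip
\noindent\emph{Additive splitting.}
Choose open sets with \(A_0\subset U_0\subset U\), \(A_1\subset U_1\subset V\),
and \(U_0\cap U_1\subset C'\). Take \(\Omega\) as in \ref{fact:dbar} with
\(L\subset\Omega\Subset U_0\cup U_1\), and \(\chi_i\in C_c^\infty(U_i)\) with
\(\chi_0+\chi_1=1\) on \(\Omega\). Put \(\Omega_i=\Omega\cap U_i\), and let
\(\mathcal H\) be the Banach space of bounded holomorphic maps
\(\Omega_0\cap\Omega_1\to\C^d\). For \(\varphi\in\mathcal H\), set
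\[
R_0\varphi=\chi_1\varphi-T(\varphi\,\bar\partial\chi_1),\qquad
R_1\varphi=-\chi_0\varphi-T(\varphi\,\bar\partial\chi_1),
\]
extending the products by zero. Then \(R_i\varphi\) is holomorphic on
\(\Omega_i\), with \(\|R_i\varphi\|\le M\|\varphi\|\) for a constant \(M>0\), and
\(R_0\varphi-R_1\varphi=\varphi\) on the overlap.

\smallskip
\noindent\emph{The glued map.}
For large \(\nu\), the map \(\varphi\mapsto c_\nu(\cdot,R_1\varphi)\) is a
contraction of the ball \(\|\varphi\|\le1/M\) in \(\mathcal H\). Its fixed
point \(\varphi_\nu\) tends to zero. On \(\Omega_0\cap\Omega_1\),
\eqref{eq:transition} gives
\[
\sigma_\nu(\cdot,R_1\varphi_\nu)
=\sigma(\cdot,R_1\varphi_\nu+\varphi_\nu)
=\sigma(\cdot,R_0\varphi_\nu).
\]
The left side is holomorphic on \(\Omega_1\) and the right side on
\(\Omega_0\). Together they define maps \(\Omega\to Y\) that converge to \(f\)
uniformly on \(A_0\).
\end{proof}

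\section{Approximation on polydiscs}\label{sec:polydiscs}

To apply Lemma~\ref{lem:gluing} to a strongly dominable target, we want
the part of the overlap in each component of \(V\) to have small image. The
next lemma arranges this by a change of the source alone.

\begin{lemma}\label{lem:polynomial}
Let \(0<r<1\) and \(0<\varepsilon<1-r\), and put \(K=D_r^n\) and
\(L=D_2\times D_r^{n-1}\). There are a polynomial map \(\Phi:\C^n\to\C^n\),
compact sets \(A_0\supset K\) and \(A_1\), and an open set \(V\supset A_1\) such
that
\begin{enumerate}[label=\textup{(\roman*)}]
\item \(A_0\cup A_1=L\), and \(A_0\cap A_1\) is polynomially convex;
\item \(|\Phi-\id|<\varepsilon\) on \(K\), and \(|\Phi|<1+\varepsilon\) on \(A_0\);
\item for each connected component \(W\) of \(V\), there is \(a\in D_1^n\) with
\(|\Phi-a|<3\varepsilon\) on \(A_0\cap W\).
\end{enumerate}
\end{lemma}

\begin{proof}
Put \(\rho=1-\varepsilon>r\). For an integer \(N\ge2\), define
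\(q=(q_1,\ldots,q_n)\) and \(h\) by
\[
q_1=z_1,\qquad q_{j+1}=q_j^N+z_{j+1},\qquad h=q_n^N.
\]
Since \(r<1\), induction on \(j\) shows that \(q_j\to z_j\) uniformly on \(K\) as
\(N\to\infty\). Fix \(N\) so large that
\[
|q-\id|<\frac\varepsilon2\ \text{ on }K,\qquad
\frac\pi N<\varepsilon,\qquad
2^{1/(N-1)}<1+\frac\varepsilon2,\qquad
s:=\rho-\rho^N>r.
\]
Write \(\langle\zeta\rangle=\max\{1,|\zeta|\}\), and set
\[
\Gamma=D_1\cup[1,\infty),\qquad
V=(\C\times\Delta_s^{n-1})\setminus h^{-1}(\Gamma),\qquad
\Psi_j=q_j/\langle q_j\rangle.
\]
The map \(\Psi:\C^n\to D_1^n\) is continuous. On \(K\) we have \(|q|<1\), so
\(\Psi=q\) there and \(h(K)\subset\Gamma\). We show that \(\Psi\) is nearly
constant on each component of \(V\), and nearly polynomial on
\(L\cap h^{-1}(\Gamma)\).

\smallskip
\noindent\emph{Arguments.}
Let \(W\) be a component of \(V\). We claim that, for each \(j\), there is
\(a_j\) of modulus one with
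\begin{equation}\label{eq:sector}
|q_j|>\rho,\qquad |\arg(q_j/a_j)|<\pi/N\qquad\text{on }W.
\end{equation}
Since \(W\) is connected, such an \(a_j\) exists as soon as \(|q_j|>\rho\) on
\(W\) and \(q_j^N(W)\) misses a ray from the origin. For \(j=n\), both
conditions follow from the definition of \(V\). Suppose that
\eqref{eq:sector} holds for \(j+1\). As \(|z_{j+1}|<s<\rho\), we have on \(W\)
\[
|q_j^N|=|q_{j+1}-z_{j+1}|>\rho-s=\rho^N,\qquad
\operatorname{Re}\frac{q_j^N}{q_{j+1}}
=\operatorname{Re}\Bigl(1-\frac{z_{j+1}}{q_{j+1}}\Bigr)>0.
\]
Thus \(|q_j|>\rho\) and \(|\arg(q_j^N/a_{j+1})|<\pi/N+\pi/2\le\pi\), so
\(q_j^N(W)\) misses the ray through \(-a_{j+1}\). The claim follows by
descending induction. With \(a=(a_1,\ldots,a_n)\), it gives
\begin{equation}\label{eq:constant}
|\Psi-a|<(1-\rho)+\pi/N<2\varepsilon\qquad\text{on }W.
\end{equation}

\smallskip
\noindent\emph{Moduli.}
Adding a number of modulus at most one to \(\zeta\) changes
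\(\langle\zeta\rangle\) by a factor between \(1/2\) and \(2\). Hence, on \(L\),
\[
\Bigl|\log\langle q_j\rangle-\frac1N\log\langle q_{j+1}\rangle\Bigr|
\le\frac{\log2}N\quad(j<n),\qquad
\log\langle q_n\rangle=\frac1N\log\langle h\rangle.
\]
Put \(\mu_j(\zeta)=\langle\zeta\rangle^{-1/N^{n+1-j}}\). Summing a geometric
series gives
\(\bigl|\log\bigl(\langle q_j\rangle\mu_j(h)\bigr)\bigr|\le(\log2)/(N-1)\),
and therefore
\[
|q_j\mu_j(h)-\Psi_j|
=|\Psi_j|\,\bigl|\langle q_j\rangle\mu_j(h)-1\bigr|
\le2^{1/(N-1)}-1<\frac\varepsilon2\qquad\text{on }L.
\]
Choose \(\tau>2\) with \(h(L)\subset D_\tau\). The compact set
\(\Gamma\cap D_\tau\) has connected complement, and the continuous function
\(\mu_j\) equals one on its interior. By Mergelyan's theorem, \(\mu_j\) can be
approximated uniformly on this set by a polynomial \(\theta_j\). Define
\[
\Phi_j=q_j\,\theta_j(h),\qquad 1\le j\le n.
\]
Since \(q\) is bounded on \(L\), a close enough approximation gives
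\begin{equation}\label{eq:polynomial}
|\Phi-\Psi|<\varepsilon/2
\end{equation}
on \(L\cap h^{-1}(\Gamma)\).

\smallskip
\noindent\emph{The two pieces.}
For \(0<\eta<1\), put
\[
A_0=\{z\in L:\dist(h(z),\Gamma)\le\eta\},\qquad
A_1=\{z\in L:\dist(h(z),\Gamma)\ge\eta\}.
\]
Then \(A_0\cup A_1=L\), \(K\subset A_0\), and \(A_1\subset V\). By compactness,
\eqref{eq:polynomial} holds on all of \(A_0\) when \(\eta\) is small. This
gives (ii), and together with \eqref{eq:constant} it gives (iii).

The set \(\Lambda=\{\zeta\in D_\tau:\dist(\zeta,\Gamma)=\eta\}\) is a simple
arc, made of a circular arc and two horizontal segments. It is therefore
polynomially convex. Since \(L\) is convex and \(h\) is a polynomial,
\(A_0\cap A_1=L\cap h^{-1}(\Lambda)\) is polynomially convex as well.
\end{proof}

\begin{proposition}\label{prop:polydisc}
If \(Y\) is strongly dominable, every closed polydisc is Runge for \(Y\).
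\end{proposition}

\begin{proof}
Let \(f\) be holomorphic near a closed polydisc \(K\), which we take to be
centred at the origin. Rescale the coordinates so that \(K=D_r^n\) with
\(r<1\) and \(f\) is holomorphic near \(D_1^n\).

By strong dominability, \(Y\) is covered by open sets on each of which some
entire map \(\C^d\to Y\) has a holomorphic right inverse. For all small
\(\varepsilon\), compactness shows that \(f\) is holomorphic near
\(D_{1+3\varepsilon}^n\) and maps each polydisc \(\{|z-a|<3\varepsilon\}\),
\(a\in D_1^n\), into one of these open sets. Take \(\Phi,A_0,A_1,V\) from
Lemma~\ref{lem:polynomial}, and put \(C=A_0\cap A_1\). By (iii), for each
component \(W\) of \(V\) there is an entire map \(H_W:\C^d\to Y\) with a
holomorphic right inverse \(\lambda_W\) on an open set containing
\(f(\Phi(A_0\cap W))\). Set
\[
F(z,w)=H_W(w)\quad(z\in W),\qquad
u=\lambda_W\circ f\circ\Phi\quad\text{on }C\cap W.
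\]
Then \(F:V\times\C^d\to Y\) dominates \(f\circ\Phi\) along \(C\). If \(\sigma\) is
a chart spray of \(f\) over \(D_{1+\varepsilon}^n\), then \(\sigma(\Phi(z),w)\)
is a chart spray of \(f\circ\Phi\) over \(A_0\), by (ii).
Lemma~\ref{lem:gluing} approximates \(f\circ\Phi\) on \(A_0\supset K\) by maps
holomorphic near \(D_2\times D_r^{n-1}\). As \(\varepsilon\to0\), the maps
\(f\circ\Phi\) tend to \(f\) uniformly on \(K\).

We can thus double the first radius of \(K\) with arbitrarily small error,
and by symmetry any other radius. Given \(\delta>0\), repetition yields maps
\(f_k\) holomorphic near \(2^kK\), with \(f_0=f\) and
\(\dist(f_{k+1},f_k)<2^{-k-1}\delta\) on \(2^kK\). They converge locally
uniformly to an entire map within \(\delta\) of \(f\) on \(K\).
\end{proof}

\section{Approximation on convex sets}\label{sec:convex}

A \emph{box} is a product of nonempty compact convex subsets of \(\C\), and a
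\emph{polytope} is the convex hull of a nonempty finite set. A polytope is
cut out of a box along polytopes of smaller real dimension. Induction on
this dimension supplies the dominating map needed to undo each cut.

\begin{proof}[Proof of Theorem~\ref{thm:dominable}]
Suppose first that \(Y\) is Oka. A coordinate chart \(\Delta_3^d\to Y\) centred
at \(y\) is a chart spray over a point, and is a uniform limit of entire maps
on \(D_2^d\). By Lemma~\ref{lem:close}, one of these takes the value \(y\) with
invertible differential. After a translation of the source, it dominates
\(Y\) at \(y\).

Now let \(Y\) be strongly dominable; ``Runge'' will mean Runge for \(Y\).

\smallskip
\noindent\emph{Boxes.}
Let \(f\) be holomorphic near a box \(S\subset\C^n\). It is holomorphic on a
product \(O\supset S\) of bounded convex planar domains, and Riemann maps
give a biholomorphism \(\psi:O\to\Delta_1^n\). By
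Proposition~\ref{prop:polydisc}, \(f\circ\psi^{-1}\) can be approximated by
an entire map \(H\) on a closed polydisc containing \(\psi(S)\). If \(P\) is a
polynomial map close enough to \(\psi\) on \(S\), then \(H\circ P\) approximates
\(f\) on \(S\). Thus boxes are Runge.

\smallskip
\noindent\emph{Polytopes.}
We prove that \(Q\times S\) is Runge for every polytope \(Q\subset\C^n\) and
every box \(S\subset\C^m\), \(m\ge0\), by induction on the real dimension \(k\)
of \(Q\). For \(k=0\), the product is a box. Let \(k\ge1\). After a complex
affine change of coordinates, the real affine hull of \(Q\) is
\(E=\C^a\times\mathbb R^b\times\{0\}\). Choose a box \(Q_0\) that is a polytope
and satisfies \(Q\subset Q_0\subset E\). Then
\[
Q=Q_l,\qquad Q_i=Q_{i-1}\cap\{\ell_i\le0\}\quad(1\le i\le l),
\]
for some real affine functions \(\ell_i\) that are nonconstant on \(E\). We may
omit every cut with \(Q_i=Q_{i-1}\).

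The box \(Q_0\times S\) is Runge. Suppose that \(Q_{i-1}\times S\) is Runge, and
put
\[
A_0=Q_i\times S,\qquad
A_1=(Q_{i-1}\cap\{\ell_i\ge0\})\times S,\qquad C=A_0\cap A_1.
\]
All three sets are convex. Let \(f\) be holomorphic near \(A_0\), with a chart
spray \(\sigma\) over \(A_0\). The set
\[
C\times D_2^d=(Q_{i-1}\cap\{\ell_i=0\})\times(S\times D_2^d)
\]
is the product of a polytope of dimension less than \(k\) and a box. By the
induction hypothesis, \(\sigma\) is a uniform limit of entire maps on this
set. One of them dominates \(f\) along \(C\), by Lemma~\ref{lem:close}.
Lemma~\ref{lem:gluing}, with \(V=\C^{n+m}\), now approximates \(f\) on \(A_0\) by
maps holomorphic near \(A_0\cup A_1=Q_{i-1}\times S\), and hence by entire
maps. Thus \(Q_i\times S\) is Runge, and after \(l\) steps so is \(Q\times S\).

In particular, every polytope is Runge. Each neighbourhood of a compact
convex set \(K\) contains a polytope that contains \(K\), so \(K\) is Runge and
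\(Y\) is Oka.
\end{proof}

\end{document}
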